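\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[bookmarks=true]{hyperref}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\Exp}{\mathbb{E}}
\newcommand{\oR}{\overline{R}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]

\begin{document}
\title{A short proof of the supercriticality criterion for asymmetric zero-range process with sitewise disorder}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of the necessary and sufficient condition of Bahadoran, Mountford, Ravishankar and Saada for a disordered asymmetric zero-range process to converge to its critical invariant measure. A single weighted count of discrepancies replaces the hydrodynamic limit and the local equilibrium theorem used in earlier proofs.
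\end{abstract}

\section{Introduction}\label{sec_intro}

This section is informal; definitions and precise statements are in Section~\ref{sec_results}. Consider a zero-range process on $\Z$ with a bounded rate function and a drift to the right, in which site $x$ works at speed $\alpha(x)\in(c,1]$. It has product equilibria $\mu^\alpha_\lambda$, indexed by a flux parameter $\lambda\in[0,c]$. As $\lambda\uparrow c$, their density increases to a critical value $\rho_c$, which may be finite. The problem is to find the initial configurations $\eta_0$ from which the process converges to $\mu^\alpha_c$.

For $M/M/1$ queues in tandem, Andjel, Ferrari, Guiol and Landim \cite{afgl} proved convergence when the lower density of $\eta_0$ to the left of the origin is strictly above $\rho_c$. Ferrari and Sisko \cite{fs} showed for more general models that limit laws cannot exceed $\mu_c^\alpha$. Bahadoran, Mountford, Ravishankar and Saada \cite{bmrs1,bmrs2} treated nearest-neighbour jumps and general rate functions. Under a weak convexity assumption (H), they proved that convergence holds if and only if
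\begin{equation}\label{cond_init}
\liminf_{n\to\infty}\frac1n\sum_{x=-n}^{0}\eta_0(x)\ge\rho_c .
\end{equation}
Both directions rely on the hydrodynamic limit of a process started from a source, and sufficiency also relies on strong local equilibrium for that process. These two results are established in \cite{bmrs2}. Assumption (H) was later removed in \cite{bmrs4} for configurations that have an asymptotic density, by means of the general hydrodynamic limit of \cite{bmrs3}. See \cite{survey} for a survey.

Our aim is to prove the criterion without a hydrodynamic limit or a local equilibrium theorem. We replace both by one estimate, Proposition~\ref{prop_front}, whose idea is as follows. Couple a source, placed at a distance of order $t$ to the left of the origin, with an equilibrium process. Count the equilibrium particles that have no partner in the source process, using as weight a ramp that moves to the right. If the ramp is slow enough, these particles outrun it on average, and the count at time $t$ is $o(t^2)$. Now suppose that the source process is below a smaller equilibrium at a single site near the origin. The difference of the two changes sign only once, so the source process is below that equilibrium on a whole half-line, and the count is of order $t^2$. A crude macroscopic bound thus gives information at a given site and a given time. The density profile of the source is never identified. Both directions of the criterion then follow by counting the particles between the source and the origin.

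This proof assumes nothing about the environment to the right of the origin. That is how the theorem is stated in \cite{bmrs1}, whereas the proof in \cite{bmrs2} assumes averaging on both half-lines. We also allow $\rho_c=+\infty$.

Several ingredients come from earlier work. The comparison of the process with a source at a suitable distance, and of the source with equilibria, is the strategy of \cite{bmrs1,bmrs2}. The preservation of a single sign change is classical \cite{lig,rez}, and it is used in \cite[Section 4.3]{bmrs3} to enclose a process between neighbouring equilibria. Our weighted count is a microscopic version of Kru\v{z}kov's domain of dependence argument \cite{kru}, in the spirit of the entropy inequalities of Rezakhanlou \cite{rez}. For completeness we also prove the other two theorems of \cite{bmrs1}, an upper bound and a counterexample. There we follow the ideas of \cite{afgl,bmrs1,bmrs2} and only shorten the arguments.

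\section{Notation and results}\label{sec_results}

Let $\N=\{0,1,\dots\}$, and give ${\bf X}=(\N\cup\{+\infty\})^\Z$ the product topology and the coordinatewise order. Intervals are intervals of $\Z$. Fix $c\in(0,1)$, an environment $\alpha\in(c,1]^\Z$, a probability measure $p(\cdot)$ on $\Z$, and a nondecreasing function $g$ with
\[
g(0)=0<g(1),\qquad g(+\infty):=\lim_{n\to\infty}g(n)=1 .
\]
The process $(\eta_t)_{t\ge0}$ has generator
\[
Lf(\eta)=\sum_{x,y\in\Z}\alpha(x)p(y-x)g(\eta(x))\,[f(\eta^{x,y})-f(\eta)],
\]
where $\eta^{x,y}$ is obtained by moving one particle from $x$ to $y$, with $+\infty\pm1=+\infty$. It is a Feller process on $\bf X$ \cite[Theorem I.3.9]{ligbook}, and it is attractive: its semigroup preserves nondecreasing functions \cite{and}.

For $\lambda\in[0,1)$, let $\theta_\lambda$ be the law on $\N$ with $\theta_\lambda(n)$ proportional to $\lambda^n/(g(1)\cdots g(n))$, and let $R(\lambda)$ be its mean. This exponential family is stochastically increasing and continuous in total variation, and $R$ is smooth with $R'>0$ on $[0,1)$. For $\lambda\in[0,c]$, the product measure $\mu_\lambda^\alpha=\bigotimes_x\theta_{\lambda/\alpha(x)}$ is invariant \cite{and,bfl}, and
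\begin{equation}\label{mean_rate}
\int\alpha(x)g(\eta(x))\,d\mu^\alpha_\lambda(\eta)=\lambda\qquad(x\in\Z).
\end{equation}
For each $\lambda<c$ there is $K_\lambda\in[1,\infty)$ such that, for all $x\in\Z$ and $0\le\kappa\le\kappa'\le\lambda$,
\begin{equation}\label{lipschitz}
K_\lambda^{-1}(\kappa'-\kappa)\le R\Big(\frac{\kappa'}{\alpha(x)}\Big)-R\Big(\frac{\kappa}{\alpha(x)}\Big)\le K_\lambda(\kappa'-\kappa).
\end{equation}

We use the hypotheses of \cite{bmrs1} on the environment. The first is
\begin{equation}\label{slow}
\liminf_{x\to-\infty}\alpha(x)=c .
\end{equation}
The second strengthens it: there are sites $0>x_0>x_1>\cdots$ with
\begin{equation}\label{dense}
\lim_{n\to\infty}\frac{x_{n+1}}{x_n}=1,\qquad\lim_{n\to\infty}\alpha(x_n)=c .
\end{equation}
The third is that
\begin{equation}\label{average}
\oR(\lambda):=\lim_{n\to\infty}\frac1n\sum_{x=-n}^0R\Big(\frac{\lambda}{\alpha(x)}\Big)\quad\text{exists for all }\lambda\in[0,c).
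\end{equation}
By \eqref{lipschitz}, $\oR$ is continuous and strictly increasing. The critical density is $\rho_c=\oR(c):=\lim_{\lambda\uparrow c}\oR(\lambda)\in(0,+\infty]$. Except in Theorem~\ref{th_counter}, the kernel satisfies
\begin{equation}\label{nn}
p(1)=p\in(1/2,1],\qquad p(-1)=q=1-p ,
\end{equation}
and we write $\gamma=p-q$ and $r=q/p\in[0,1)$, with the convention $0^0=1$.

\begin{theorem}\label{th_upper}
Assume \eqref{slow} and \eqref{nn}. For every $\eta_0\in\N^\Z$ and every bounded local nondecreasing function $h$,
\[
\limsup_{t\to\infty}\Exp h(\eta_t)\le\int h\,d\mu_c^\alpha .
\]
\end{theorem}

The main result consists of Theorems~\ref{th_nec} and~\ref{th_suff}. The first gives the necessity of \eqref{cond_init}.

\begin{theorem}\label{th_nec}
Assume \eqref{dense}, \eqref{average} and \eqref{nn}. If $\eta_0\in\N^\Z$ does not satisfy \eqref{cond_init}, then $\eta_t$ does not converge in distribution to $\mu_c^\alpha$.
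\end{theorem}

The converse requires nearest-neighbour jumps.

\begin{theorem}\label{th_counter}
Assume \eqref{slow} and \eqref{average}, and let $p(\cdot)$ be supported on $\{1,2,\dots\}$ with $p(1)<1$. There is $\eta_0\in\N^\Z$ satisfying \eqref{cond_init} for which $\eta_t$ does not converge in distribution to $\mu_c^\alpha$.
\end{theorem}

When $\rho_c<\infty$, put $\sigma(\lambda)=(\rho_c-\oR(\lambda))/(c-\lambda)$. After division by $c-\lambda$, the weak convexity assumption of \cite{bmrs1} reads
\begin{equation}\label{H}\tag{H}
\sigma(\lambda)<\limsup_{\kappa\uparrow c}\sigma(\kappa)\qquad\text{for every }\lambda\in[0,c).
\end{equation}

\begin{theorem}\label{th_suff}
Assume \eqref{dense}, \eqref{average} and \eqref{nn}. If $\rho_c<\infty$, assume also \eqref{H}. Then for every $\eta_0\in\N^\Z$ satisfying \eqref{cond_init}, $\eta_t$ converges in distribution to $\mu_c^\alpha$ as $t\to\infty$.
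\end{theorem}

By inclusion--exclusion, the indicator of a finite set of equalities $\eta(x)=k_x$ is a linear combination of bounded local nondecreasing functions. Theorem~\ref{th_suff} therefore follows from Theorem~\ref{th_upper} and the next statement, which is proved in Section~\ref{sec_lower}.

\begin{proposition}\label{prop_lower}
Under the hypotheses of Theorem~\ref{th_suff}, for every bounded local nondecreasing function $h$,
\[
\liminf_{t\to\infty}\Exp h(\eta_t)\ge\int h\,d\mu_c^\alpha .
\]
\end{proposition}

\section{Preliminaries}\label{sec_prel}

We assume \eqref{average} and \eqref{nn} throughout this section.

\subsection{Harris construction}

Give each ordered pair $(x,x+1)$ a Poisson process of rate $p$, and each pair $(x,x-1)$ one of rate $q$. Each point of these processes, called a mark, carries a uniform variable $U\in(0,1)$, and all these objects are independent. At a mark of $(x,y)$, a particle moves from $x$ to $y$ if $U\le\alpha(x)g(\eta(x))$. All processes use the same marks. Besides $\eta$, we need two kinds.

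The \emph{equilibrium processes} $\xi^\lambda$, $\lambda\in[0,c)$, start from configurations $\xi^\lambda_0\sim\mu_\lambda^\alpha$ that are independent of the marks and nondecreasing in $\lambda$. The \emph{source at} $a<0$ is the process $\zeta$ with $\zeta_0=+\infty$ on $(-\infty,a]$ and $\zeta_0=0$ on $(a,\infty)$.

The \emph{height} of a process $\eta$ is defined by
\[
H^\eta_0(x)=\sum_{x<z\le0}\eta_0(z)-\sum_{0<z\le x}\eta_0(z),
\]
and by letting $H_t^\eta(x)-H^\eta_0(x)$ be the number of jumps from $x$ to $x+1$ up to time $t$, minus the number from $x+1$ to $x$. We write $H^\lambda$ for the height of $\xi^\lambda$. Whenever $x<y$ and $H^\eta_t(y)$ is finite,
\begin{equation}\label{mass}
H^\eta_t(x)-H^\eta_t(y)=\sum_{x<z\le y}\eta_t(z).
\end{equation}
The following properties are classical.

\begin{lemma}\label{lem_coupling}
Let $\eta_0\in\N^\Z$, and let $\zeta$ be either a source or a process started in $\N^\Z$. Each of the following properties holds at all times if it holds at time $0$:
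\begin{enumerate}
\item[(i)] $\eta\le\zeta$;
\item[(ii)] $H^\eta\le H^\zeta+k$, for a given integer $k$;
\item[(iii)] whenever $\zeta(x)<\eta(x)$, we have $\zeta\le\eta$ on $[x,\infty)$.
\end{enumerate}
Property (iii) always holds when $\zeta$ is a source.
\end{lemma}

\begin{proof}
Up to any given time, the bonds without marks cut $\Z$ into finite blocks that evolve separately. So it suffices to consider one mark, of $(x,y)$ say.

Call a site positive or negative according to the sign of $\zeta-\eta$. This difference changes only if exactly one process jumps, and that process must have more particles at $x$. Suppose it is $\zeta$. Then no negative site is created, which proves (i). A positive site can be created only at $y$, and only if $y$ was not negative. Property (iii) says that all positive sites lie to the left of all negative sites. Since $x$ was positive and $|y-x|=1$, this remains true. The case where $\eta$ jumps alone is symmetric.

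For (ii), a mark on the bond $\{z,z+1\}$ changes heights only at $z$, and by at most one. It cannot move the two heights in opposite directions. So we may assume $H^\eta(z)=H^\zeta(z)+k$. Then \eqref{mass} gives $\eta(z)\le\zeta(z)$ and $\eta(z+1)\ge\zeta(z+1)$. Hence if $H^\eta(z)$ goes up, so does $H^\zeta(z)$, and if $H^\zeta(z)$ goes down, so does $H^\eta(z)$.
\end{proof}

In particular $\xi_t^\lambda$ is nondecreasing in $\lambda$ for all $t$.

\subsection{Currents}

Let $j_x(\eta)=p\alpha(x)g(\eta(x))-q\alpha(x+1)g(\eta(x+1))$. Jumps across a bond occur at total rate at most one. Hence, if $H_0^\eta(x)$ is finite,
\begin{equation}\label{martingale}
H^\eta_t(x)=H^\eta_0(x)+\int_0^tj_x(\eta_s)\,ds+M_t(x),\qquad \Exp M_t(x)=0,\quad\Exp M_t(x)^2\le t .
\end{equation}
We write $X_t\lesssim Y_t$ if $\Prob(X_t>Y_t+\varepsilon t)\to0$ as $t\to\infty$ for each $\varepsilon>0$. We write $X_t\simeq Y_t$ if this holds in both directions.

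We shall use two bounds on sums over intervals $J$. Fix $A>0$. If the variables $Y(z)$ are independent with uniformly bounded variances, Doob's $L^2$ inequality gives
\begin{equation}\label{doob}
\Exp\max_{J\subset[-At,At]}\Big|\sum_{z\in J}\big(Y(z)-\Exp Y(z)\big)\Big|=O(\sqrt t).
\end{equation}
For $\lambda<c$, this applies to $Y(z)=\xi^\lambda_s(z)$ uniformly in $s$, because $\lambda/\alpha(z)\le\lambda/c<1$. Next, a sum over $J$ is a difference of two sums ending at the origin, so \eqref{average} gives
\begin{equation}\label{cesaro}
\max_{J\subset[-At,0]}\Big|\sum_{z\in J}\Big[R\Big(\frac{\lambda}{\alpha(z)}\Big)-\oR(\lambda)\Big]\Big|=o(t).
\end{equation}

\begin{lemma}\label{lem_eq}
If $\lambda<c$ and $y_t/t\to-u\le0$, then
\[
H_0^\lambda(y_t)\simeq u\oR(\lambda)t,\qquad H_t^\lambda(y_t)\simeq(\gamma\lambda+u\oR(\lambda))t .
\]
\end{lemma}

\begin{proof}
By \eqref{mass}, \eqref{doob} and \eqref{cesaro}, it suffices to show that $H_t^\lambda(0)\simeq\gamma\lambda t$. For $0\le x<\ell$, \eqref{mass} shows that $H^\lambda_t(x)-H^\lambda_0(x)$ differs from $H^\lambda_t(0)$ by $O(\ell)$ in $L^1$. By \eqref{mean_rate} and independence, $\ell^{-1}\sum_{0\le x<\ell}j_x(\xi_s^\lambda)$ has mean $\gamma\lambda$ and variance $O(1/\ell)$. Averaging \eqref{martingale} over $0\le x<\ell$ gives
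\[
\Exp|H_t^\lambda(0)-\gamma\lambda t|=O(\ell+\sqrt t+t/\sqrt\ell).
\]
Take $\ell=\lceil\sqrt t\,\rceil$.
\end{proof}

The next lemma says that a slow site limits the current to its right.

\begin{lemma}\label{lem_slow}
(i) Let $\zeta$ be the source at $a_t<0$, where $\alpha(a_t)\to c$, and put $a_t'=a_t+\lceil\sqrt t\,\rceil$. Then $H^\zeta_t(a'_t)\lesssim\gamma ct$.

(ii) Assume \eqref{slow}, and let $\eta_0\in\N^\Z$ vanish on $(0,\infty)$. Then $H_t^\eta(x)\lesssim\gamma ct$ for each fixed $x$.
\end{lemma}

\begin{proof}
Consider either process, and a site $b$ with $H_0(b)<\infty$. For $z\ge b$, $H_t(z)$ is the number of particles to the right of $z$, so it is nonnegative and nonincreasing in $z$. Average \eqref{martingale} over the sites $b+k$, $k\ge0$, with weights $(1-r)r^k$. Since $pr=q$, the drift telescopes:
\[
\sum_{k\ge0}(1-r)r^kj_{b+k}(\eta)=\gamma\alpha(b)g(\eta(b))\le\gamma\alpha(b).
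\]
Hence, for $x>b$,
\[
(1-r^{x-b})H_t(x)\le\sum_{k\ge0}(1-r)r^kH_t(b+k)\le H_0(b)+\gamma\alpha(b)t+M_t ,
\]
with $\Exp M_t^2\le t$. For (i), take $b=a_t$ and $x=a'_t$, so that $H_0(b)=0$. For (ii), let $t\to\infty$ with $b$ fixed, then let $b\to-\infty$ with $\alpha(b)\to c$.
\end{proof}

\subsection{The front of a source}

Call a speed $v>0$ \emph{admissible for} $\lambda\in(0,c)$ if
\begin{equation}\label{admissible}
v\,(\oR(\lambda)-\oR(\kappa))\le\gamma(\lambda-\kappa)\qquad\text{for all }\kappa\in[0,\lambda].
\end{equation}
By \eqref{lipschitz}, the speed $\gamma/K_\lambda$ is always admissible. Here is the main estimate.

\begin{proposition}\label{prop_front}
Let $0\le\beta<\lambda<c$, let $v$ be admissible for $\lambda$, and let $0<u<v$. Let $\zeta$ be the source at $a=a_t$, where $a_t/t\to-u$. Then for each $x\in\Z$,
\[
\lim_{t\to\infty}\Prob\big(\zeta_t\ge\xi_t^\beta\text{ on }(-\infty,x]\big)=1 .
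\]
\end{proposition}

\begin{proof}
Put $\tau(z)=1/v$ for $z\le0$, and $\tau(z)=K_\lambda/\gamma$ for $z>0$. This is the time our ramp takes to cross site $z$. The second value is chosen so that the environment to the right of the origin does not matter. For $z\ge a$ and $0\le s\le t$, define
\[
T(z)=\sum_{a<y\le z}\tau(y),\qquad\phi_s(z)=(s-T(z))^+ .
\]
The number of unmatched equilibrium particles at $z$, and their jump rate, are
\[
d_s(z)=\big(\xi^\lambda_s(z)-\zeta_s(z)\big)^+,\qquad e_s(z)=\alpha(z)\big(g(\xi_s^\lambda(z))-g(\zeta_s(z))\big)^+ .
\]
Both vanish for $z\le a$. We study
\[
F_s=\sum_{z\ge a}\phi_s(z)d_s(z),
\]
which satisfies $F_0=0$. Below, $C$ denotes constants independent of $s$, $t$ and the integer $n$ of Step 2.

\medskip\noindent\emph{Step 1: evolution of $F$.} The variable $d_s(z)$ decreases by one when $\xi^\lambda$ alone jumps from $z$, which happens at rate $e_s(z)$. It can increase only when $\xi^\lambda$ alone jumps to $z$, and then by at most one. Thus
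\[
\frac{d}{ds}\Exp d_s(z)\le\Exp\big[pe_s(z-1)+qe_s(z+1)-e_s(z)\big].
\]
Multiply by $\phi_s(z)$ and sum by parts. Let $I_s=\{z>a:T(z)<s\}$, an interval contained in $[-Ct,Ct]$. The quantity $p\phi_s(z+1)+q\phi_s(z-1)-\phi_s(z)$ is bounded for $z>a$. It equals $-\gamma\tau(z){\bf 1}_{I_s}(z)$, except at the origin and at two sites at most near the tip of the ramp. Since $e_s\le1$, and $\partial_s\phi_s(z)={\bf 1}_{I_s}(z)$ for $z>a$ and almost every $s$, we obtain
\begin{equation}\label{evolution}
\Exp F_t\le Ct+\int_0^t\Exp\sum_{z\in I_s}\big[d_s(z)-\gamma\tau(z)e_s(z)\big]\,ds .
\end{equation}

\medskip\noindent\emph{Step 2: $\Exp F_t=o(t^2)$.} Fix $n\ge1$ and put $\kappa_i=i\lambda/n$ for $0\le i\le n$. Fix $s$ and omit it from the notation. Let $X_i$ be the leftmost site where $\zeta<\xi^{\kappa_i}$, or $+\infty$ if there is none. Then
\[
a<X_n\le\dots\le X_1\le X_0=+\infty .
\]
To the left of $X_n$ we have $d=e=0$. On the interval $J_i=I\cap[X_i,X_{i-1})$, Lemma~\ref{lem_coupling}(iii) gives
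\[
\xi^{\kappa_{i-1}}\le\zeta\le\xi^{\kappa_i}\le\xi^\lambda .
\]
Hence, for $z\in J_i$, the summand in \eqref{evolution} is at most
\[
Y_i(z):=\xi^\lambda(z)-\xi^{\kappa_{i-1}}(z)-\gamma\tau(z)\alpha(z)\big[g(\xi^\lambda(z))-g(\xi^{\kappa_i}(z))\big].
\]
By \eqref{mean_rate}, for every deterministic $z$ we have $\Exp Y_i(z)=D_i(z)+\gamma\tau(z)\lambda/n$, where
\[
D_i(z)=R\Big(\frac{\lambda}{\alpha(z)}\Big)-R\Big(\frac{\kappa_{i-1}}{\alpha(z)}\Big)-\gamma\tau(z)(\lambda-\kappa_{i-1}).
\]
For $z>0$, $D_i(z)\le0$ by \eqref{lipschitz}. By \eqref{cesaro} and \eqref{admissible}, the sum of $D_i$ over a subinterval of $[-Ct,0]$ is at most $o(t)$, uniformly in the subinterval. Each of the four terms of $Y_i$ involves a single equilibrium configuration. So \eqref{doob} bounds the expected maximum, over subintervals of $[-Ct,Ct]$, of the sum of $Y_i-\Exp Y_i$ by $O(\sqrt t)$. These two bounds therefore apply to the random intervals $J_i$. Since the $J_i$ are disjoint,
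\[
\Exp\sum_{z\in I_s}\big[d_s(z)-\gamma\tau(z)e_s(z)\big]\le\frac{Ct}{n}+o(t),
\]
uniformly in $s\le t$ for fixed $n$. Insert this in \eqref{evolution}, and let $t\to\infty$ and then $n\to\infty$.

\medskip\noindent\emph{Step 3: conclusion.} We have $T(0)/t\to u/v<1$. So there is $\varepsilon>0$ such that $\phi_t\ge\varepsilon t$ on $[a,\varepsilon t]$ for large $t$. Suppose that $\zeta_t(z)<\xi_t^\beta(z)$ for some $z\le x$. By Lemma~\ref{lem_coupling}(iii), $\zeta_t\le\xi_t^\beta$ on $(x,\infty)$, and so
\[
F_t\ge\varepsilon t\,S_t,\qquad\text{where }S_t=\sum_{x<z\le\varepsilon t}\big(\xi^\lambda_t(z)-\xi^\beta_t(z)\big).
\]
By \eqref{lipschitz} and \eqref{doob}, $S_t\gtrsim\varepsilon K_\lambda^{-1}(\lambda-\beta)t$. By Step 2 and Markov's inequality, $F_t/t^2\to0$ in probability. Hence the probability that $F_t\ge\varepsilon tS_t$ tends to $0$.
\end{proof}

\section{Proof of Theorem \ref{th_upper}}\label{sec_upper}

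As in \cite{bmrs1,bmrs2}, we compare the process with a finite open network. For $x\le n$, let
\[
\lambda_n(x)=c+\frac1n+r^{n-x},
\]
so that $\lambda_n(x)=p\lambda_n(x-1)+q\lambda_n(x+1)$ for $x<n$. For fixed $x$ we have $\lambda_n(x)\to c<\alpha(x)$. On the other hand, $\lambda_n(x)\ge\alpha(x)$ at $x=n$ and, by \eqref{slow}, at sites arbitrarily far to the left. So for large $n$ there is a finite interval $(l,m)$, with $m\le n$, which contains the sites on which $h$ depends, and such that $\lambda_n<\alpha$ on $(l,m)$ and $\lambda_n\ge\alpha$ at $l$ and $m$.

Run the zero-range dynamics in $(l,m)$, starting from the restriction of $\eta_0$. Remove the particles that leave, and inject particles at $l+1$ at rate $p\lambda_n(l)$ and at $m-1$ at rate $q\lambda_n(m)$. These rates are at least those at which particles of $\eta$ enter $(l,m)$. Use the same marks inside, and make an injection whenever a particle of $\eta$ enters. The network then dominates $\eta_t$ on $(l,m)$ at all times.

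The network is an irreducible Markov chain, and $\lambda_n$ solves its traffic equations with $\lambda_n<\alpha$ on $(l,m)$. By Jackson's theorem \cite[Section 2.4]{kel}, it is positive recurrent with invariant law $\nu_n=\bigotimes_{l<x<m}\theta_{\lambda_n(x)/\alpha(x)}$. Therefore $\limsup_t\Exp h(\eta_t)\le\int h\,d\nu_n$, and the right side tends to $\int h\,d\mu^\alpha_c$ as $n\to\infty$. \qed

\section{Proof of Theorem \ref{th_nec}}\label{sec_nec}

Let $\rho<\rho_c$ be the lower limit in \eqref{cond_init}, attained along a sequence $(n_k)$. Choose $\beta<\lambda<c$ with $\oR(\beta)>\rho$, a speed $v$ admissible for $\lambda$, and $u\in(0,v)$. Let $a=a_t$ be the leftmost of the sites $x_n$ of \eqref{dense} in $[-ut,0)$. Then
\begin{equation}\label{choice_a}
a_t/t\to-u,\qquad\alpha(a_t)\to c .
\end{equation}
Let $\zeta$ be the source at $a$, and $a'=a+\lceil\sqrt t\,\rceil$. We let $t\to\infty$ along $t=n_k/u$, so that $H_0^\eta(a)\le\rho ut+o(t)$.

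Since $H_0^\eta\le H_0^\zeta+H_0^\eta(a)$, Lemma~\ref{lem_coupling}(ii) and \eqref{mass} give
\[
H_t^\eta(0)\le H_0^\eta(a)+H_t^\zeta(a')-\sum_{a'<z\le0}\zeta_t(z).
\]
By Lemma~\ref{lem_slow}(i), $H_t^\zeta(a')\lesssim\gamma ct$. By Proposition~\ref{prop_front}, with probability tending to one the last sum is at least $\sum_{a'<z\le0}\xi^\beta_t(z)\simeq u\oR(\beta)t$. Thus
\[
H_t^\eta(0)\lesssim\big(\gamma c-u(\oR(\beta)-\rho)\big)t .
\]
By \eqref{martingale}, $H^\eta_t(0)/t$ is bounded in $L^2$ for $t\ge1$. So along our sequence $\limsup\Exp H_t^\eta(0)/t<\gamma c$. If $\eta_t$ converged in distribution to $\mu_c^\alpha$, then \eqref{martingale} and \eqref{mean_rate} would give
\[
\frac1t\Exp H^\eta_t(0)=\frac1t\int_0^t\Exp j_0(\eta_s)\,ds\longrightarrow\gamma c,
\]
a contradiction. \qed

\section{Proof of Theorem \ref{th_counter}}\label{sec_counter}

As in \cite{bmrs1}, we put all the mass on a very sparse sequence of slow sites. Let
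\[
f(\eta)=\alpha(0)g(\eta(0))+(1-p(1))\alpha(-1)g(\eta(-1)),\qquad A_t(\eta_0)=\frac1t\int_0^t\Exp f(\eta_s)\,ds .
\]
The function $A_t$ is nondecreasing and continuous on $\bf X$, by attractiveness and the Feller property. Moreover $tA_t(\eta_0)$ is at most the mean number of jumps from $(-\infty,0]$ to $(0,\infty)$ up to time $t$.

We choose sites $0>b_1>b_2>\cdots$ with $\alpha(b_n)\le c+1/n$, starting from any $b_1<0$. Given $b_1,\dots,b_n$, let $\eta^n$ have $i|b_{i+1}|$ particles at $b_i$ for $i<n$, infinitely many at $b_n$, and none elsewhere. Particles leave $b_n$ at rate $\alpha(b_n)$, and each particle enters $(0,\infty)$ at most once. Hence $A_{t_n}(\eta^n)<c+2/n$ for some $t_n\ge n$. By continuity and \eqref{slow}, we can choose $b_{n+1}$ so far to the left that this inequality survives when infinitely many particles are added at every site of $(-\infty,b_{n+1}]$.

Let $\eta_0$ have $i|b_{i+1}|$ particles at $b_i$ for every $i$, and none elsewhere. For $|b_i|\le n<|b_{i+1}|$ we have $\sum_{x=-n}^0\eta_0(x)\ge in$, so \eqref{cond_init} holds. By monotonicity, $A_{t_n}(\eta_0)<c+2/n$ for all $n$. But convergence to $\mu_c^\alpha$ would give $A_t(\eta_0)\to(2-p(1))c>c$, by \eqref{mean_rate}. \qed

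\section{The lower bound}\label{sec_lower}

We prove Proposition~\ref{prop_lower}. Assumption \eqref{H} is used only in the following lemma.

\begin{lemma}\label{lem_choice}
For every $\beta\in[0,c)$ there are $\lambda\in(\beta,c)$ and a speed $v$ admissible for $\lambda$ such that
\begin{equation}\label{gap}
\gamma(c-\lambda)+v\oR(\lambda)<v\rho_c .
\end{equation}
\end{lemma}

\begin{proof}
If $\rho_c=\infty$, take any $\lambda\in(\beta,c)$ and any admissible speed. Otherwise $\sigma$ is continuous and positive on $[0,c)$. By \eqref{H}, we can choose $v>0$ and $\kappa\in(\beta,c)$ with
\[
\max_{[0,\beta]}\sigma<\gamma/v<\sigma(\kappa).
\]
The function $\psi(\ell)=\gamma\ell-v\oR(\ell)$ is continuous on $[0,c]$, and $\psi(\ell)-\psi(c)=(c-\ell)(v\sigma(\ell)-\gamma)$ for $\ell<c$. This difference is negative on $[0,\beta]$ and positive at $\kappa$. So a maximizer $\lambda$ of $\psi$ lies in $(\beta,c)$, and $\psi(\lambda)>\psi(c)$. This inequality is \eqref{gap}, and maximality gives \eqref{admissible}.
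\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop_lower}]
By Lemma~\ref{lem_coupling}(i), we may assume that $\eta_0$ vanishes on $(0,\infty)$. It suffices to prove that, for each $\beta<c$ and each $x\in\Z$,
\begin{equation}\label{goal}
\lim_{t\to\infty}\Prob\big(\eta_t(x)\ge\xi_t^\beta(x)\big)=1 .
\end{equation}
Indeed, \eqref{goal} gives $\liminf_t\Exp h(\eta_t)\ge\int h\,d\mu^\alpha_\beta$, and we then let $\beta\uparrow c$.

Take $\lambda$ and $v$ from Lemma~\ref{lem_choice}. By \eqref{gap}, we can choose $u<v$ close to $v$, and then $\kappa<c$ close to $c$, so that
\begin{equation}\label{gap2}
\gamma(c-\lambda)+u\oR(\lambda)<u\oR(\kappa)-\gamma(c-\kappa).
\end{equation}
Choose $a=a_t$ as in \eqref{choice_a}, let $\zeta$ be the source at $a$, and put $a'=a+\lceil\sqrt t\,\rceil$. We compare the numbers of particles of $\zeta_t$ and of $\eta_t$ in $(a',x]$.

\medskip\noindent\emph{The source.} Since $H_0^\lambda\le H_0^\zeta+H^\lambda_0(a)$, Lemmas~\ref{lem_coupling}(ii) and~\ref{lem_eq} give
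\[
H_t^\zeta(x)\ge H_t^\lambda(x)-H_0^\lambda(a)\simeq(\gamma\lambda-u\oR(\lambda))t .
\]
By \eqref{mass} and Lemma~\ref{lem_slow}(i),
\begin{equation}\label{mass_zeta}
\sum_{a'<z\le x}\zeta_t(z)\lesssim\big(\gamma(c-\lambda)+u\oR(\lambda)\big)t .
\end{equation}

\medskip\noindent\emph{The process $\eta$.} The variable $k=\sup_z\,[H_0^\kappa(z)-H_0^\eta(z)]$ is almost surely finite. Indeed, the difference is nonpositive for $z\ge0$. It tends to $-\infty$ as $z\to-\infty$, by \eqref{cond_init} and the strong law of large numbers, because $\oR(\kappa)<\rho_c$. Lemmas~\ref{lem_coupling}(ii) and~\ref{lem_eq} give
\[
H_t^\eta(a')\ge H_t^\kappa(a')-k\simeq(\gamma\kappa+u\oR(\kappa))t .
\]
By \eqref{mass} and Lemma~\ref{lem_slow}(ii),
\begin{equation}\label{mass_eta}
\sum_{a'<z\le x}\eta_t(z)\gtrsim\big(u\oR(\kappa)-\gamma(c-\kappa)\big)t .
\end{equation}

\medskip
By \eqref{gap2}--\eqref{mass_eta}, with probability tending to one there is a site $z\le x$ with $\zeta_t(z)<\eta_t(z)$. Lemma~\ref{lem_coupling}(iii) then gives $\eta_t(x)\ge\zeta_t(x)$. By Proposition~\ref{prop_front}, $\zeta_t(x)\ge\xi^\beta_t(x)$ with probability tending to one. This proves \eqref{goal}.
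\end{proof}

\end{document}
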